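# A short proof of the Bardenet–Hardy central limit theorem for determinantal Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardenet and Hardy proved a central limit theorem for multivariate orthogonal polynomial ensembles, and derived a Monte Carlo rule with asymptotically Gaussian error of order $N^{-(1+1/d)/2}$. We give a short proof of both theorems, in every dimension $d\ge1$ and along all integers $N$. The proof rests on four elementary lemmas and does not use the theorems of Soshnikov, Breuer–Duits or Totik. It also covers Lipschitz integrands. In a separate final section we show that the gradient hypothesis in the Monte Carlo theorem always holds.

## 1. Introduction

### 1.1. Setting and results

Let $I=[-1,1]$ and $\mathbb N=\{0,1,\dots\}$. The orthonormal polynomials of a finite measure on $I$ with infinite support satisfy
$$x\varphi_n=a_n\varphi_{n+1}+b_n\varphi_n+a_{n-1}\varphi_{n-1},\qquad a_{-1}=0.$$
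The measure is in the *Nevai class* if $a_n\to\frac12$ and $b_n\to0$.

Let $\mu=\mu_1\otimes\dots\otimes\mu_d$ be a product of such measures. For $n\in\mathbb N^d$ put $\Phi_n(x)=\prod_j\varphi^{(j)}_{n_j}(x_j)$. Order $\mathbb N^d$ by $\max_j n_j$, breaking ties lexicographically, and let $\Gamma_N$ consist of the first $N$ indices. This order refines the coordinatewise order, so the $\Phi_n$ are the Gram–Schmidt orthonormalization of the ordered monomials. For the same reason $\Gamma_N$ is a *down-set*: it is stable under decreasing coordinates within $\mathbb N^d$. We use only this property and the inclusions
$$\{0,\dots,M-1\}^d\subset\Gamma_N\subset\{0,\dots,M\}^d,\qquad M=\lfloor N^{1/d}\rfloor. \tag{1}$$

The *orthogonal polynomial ensemble* $(X_1,\dots,X_N)$ has density $\frac1{N!}\det[K_N(x_i,x_l)]_{i,l\le N}$ with respect to $\mu^{\otimes N}$, where $K_N(x,y)=\sum_{n\in\Gamma_N}\Phi_n(x)\Phi_n(y)$. For real $f$, write
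$$S(f)=\sum_{i=1}^Nf(X_i),\qquad s_N=N^{(1-1/d)/2},\qquad Z_N(f)=\frac{S(f)-\mathbb E S(f)}{s_N}.$$

Let $\omega_{\rm eq}(x)=\prod_j\pi^{-1}(1-x_j^2)^{-1/2}$. Let $T_0=1$ and $T_m(\cos\theta)=\sqrt2\cos m\theta$ for $m\ge1$. Writing $|k|=\sum_j|k_j|$, define
$$\sigma(f)^2=\frac12\sum_{k\in\mathbb N^d}|k|\,\hat f(k)^2,\qquad \hat f(k)=\int_{I^d}f(x)\prod_jT_{k_j}(x_j)\,\omega_{\rm eq}(x)\,dx.$$

**Theorem A.** *Let $\mu_1,\dots,\mu_d$ be in the Nevai class. Let $f_N\to f$ uniformly on $I^d$, with $\sup_N\operatorname{Lip}(f_N)<\infty$. Then $\sigma(f)<\infty$ and*
$$\mathbb E\,Z_N(f_N)^2\to\sigma(f)^2,\qquad Z_N(f_N)\xrightarrow{\rm law}\mathcal N\big(0,\sigma(f)^2\big).$$

**Theorem B.** *Let $\mu(dx)=\omega(x)\,dx$, where $\omega(x)=\prod_j\omega_j(x_j)$ is integrable, positive and $C^1$ on $(-1,1)^d$. Assume that*
$$\sup_N\ \sup_{x\in[-\rho,\rho]^d}\frac1N\big\|\nabla K_N(x,x)\big\|<\infty\qquad\text{for every }0<\rho<1. \tag{G}$$
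*Let $f$ be Lipschitz with compact support in $(-1,1)^d$, and put*
$$\mathcal E_N=\sum_{i=1}^N\frac{f(X_i)}{K_N(X_i,X_i)}-\int f\,d\mu,\qquad \Omega=\sigma(f\omega/\omega_{\rm eq}).$$
*Then $\mathbb E\,\mathcal E_N=0$, and*
$$N^{1+1/d}\,\mathbb E\,\mathcal E_N^2\to\Omega^2,\qquad \sqrt{N^{1+1/d}}\;\mathcal E_N\xrightarrow{\rm law}\mathcal N(0,\Omega^2).$$

Sections 2–5 prove both theorems in full. Section 6, which they do not need, proves the following complement.

**Proposition C.** *Condition* (G) *follows from the other assumptions on $\omega$ in Theorem B.*

### 1.2. Previous work and what is new

Theorem A with $f_N=f\in C^1$, and Theorem B with $f\in C^1$, are the main results of Bardenet and Hardy [1] (Theorems 2 and 3 of the arXiv version). They verify (G) for Jacobi weights. The case $d=1$ of their Theorem 2 is due to Breuer and Duits [3]. Lambert [10] gave another proof of that case, and Hardy [6] gave an account of the one-dimensional variance.

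To our knowledge, the proof in [1] is the only one available for $d\ge2$. Later analogues concern other processes: the Fourier basis with a rectangular index set [5], and Bergman-type kernels on compact manifolds [9, 11].

Like [1], we treat polynomials first and expand their variance in the basis $\Phi_n$. The steps then compare as follows.

| Step | In [1] | Here |
|---|---|---|
| Variance for polynomials | Chebyshev product formulas, cases indexed by pairs of sets of coordinates, a monotonicity lemma for the order, inclusion–exclusion, and comparison with the Chebyshev measure | One count of lattice pairs (Lemma 1) |
| Gaussian limit, $d\ge2$ | Quoted from Soshnikov [14] | One operator identity (Lemma 2) |
| Gaussian limit, $d=1$ | Quoted from Breuer–Duits [3] | Gronwall's inequality (Lemma 3) |
| General $f$, and the weights $1/K_N$ | A density argument, then a separate analysis based on the weak limit of $(x-y)^2K_N(x,y)^2$ | One pointwise inequality (Lemma 4) |
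| Limit of $K_N(x,x)/N$ | Quoted from Totik | Arzelà–Ascoli |

The count in Lemma 1 and the inequality in Lemma 4 are the main new devices. They replace nearly all of Appendices B and C of [1]. We believe that Proposition C is also new.

Some of the ideas are borrowed. Proving a central limit theorem by tilting the ensemble is the method of Johansson [8] and Berman [2], also used in [9, 11]. Lemma 2 is a non-asymptotic form of a comparison that Kordyukov [9] derives from a perturbation formula. Lemma 3 is known: stability of the Nevai class goes back to Nevai [12], and Teschl [16] showed that Toda flows preserve spatial asymptotics. We prove all four lemmas.

### 1.3. Standard facts

Let $H$ be an $N$-dimensional subspace of real $L^2(\mu)$, with orthogonal projection $P$ and reproducing kernel $K$. Let $\mathbb P_H$ be the law with density $\frac1{N!}\det[K(x_i,x_l)]$. This density is proportional to $\det[h_i(x_l)]^2$ for any basis $(h_i)$ of $H$.

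Its first two correlation functions are $K(x,x)$ and $K(x,x)K(y,y)-K(x,y)^2$; see [7]. Hence, for bounded $f$, the mean of $S(f)$ is $\int f(x)K(x,x)\,d\mu$. The variance is $\operatorname{tr}(Pf^2P)-\operatorname{tr}(PfPfP)$, where $f$ acts by multiplication, and so it equals
$$V_H(f)=\|(1-P)fP\|_{\rm HS}^2=\frac12\iint\big(f(x)-f(y)\big)^2K(x,y)^2\,\mu(dx)\,\mu(dy). \tag{2}$$
We write $V_N$ for $V_H$ when $H=\operatorname{span}\{\Phi_n:n\in\Gamma_N\}$.

The only non-elementary result we quote is *Rakhmanov's theorem* [13, Theorem 1.4.2]: a finite measure on $I$ with an almost everywhere positive density is in the Nevai class. As in [1], its only role is to show that the weights of Theorem B are in that class. Theorem A does not use it.

In Sections 2–4, each $\mu_j$ is in the Nevai class.

## 2. The variance for polynomials

Let $p$ be a real polynomial, and write
$$p(\cos\theta_1,\dots,\cos\theta_d)=\sum_{k\in\mathbb Z^d}c_ke^{ik\cdot\theta}.$$
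The $c_k$ are real and even in each $k_j$. If $k\in\mathbb N^d$ has $q$ nonzero coordinates, then $\hat p(k)=2^{q/2}c_k$. Therefore
$$c_0=\int p\,\omega_{\rm eq}\,dx,\qquad \sigma(p)^2=\frac12\sum_{k\in\mathbb Z^d}|k|\,c_k^2.$$

The inner products $\langle p\Phi_n,\Phi_{n+k}\rangle$ in $L^2(\mu)$ are bounded by $\|p\|_\infty$ and vanish for $|k|>\deg p$. Moreover,
$$\langle p\Phi_n,\Phi_{n+k}\rangle\to c_k\qquad\text{as }\min_jn_j\to\infty. \tag{3}$$
For a power of one variable, this follows by iterating the recurrence, whose coefficients tend to those of the identity $\cos\theta\,e^{in\theta}=\frac12e^{i(n+1)\theta}+\frac12e^{i(n-1)\theta}$. Products over the variables and linear combinations give the general case.

**Lemma 1.** *For every real polynomial $p$, we have $V_N(p)/s_N^2\to\sigma(p)^2$.*

*Proof.* Call a pair of points of $\mathbb N^d$ *cut* if exactly one of them lies in $\Gamma_N$. Let $E_k$ be the set of $n$ for which $\{n,n+k\}$ is cut. By (2),
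$$V_N(p)=\sum_{n\in\Gamma_N,\ m\notin\Gamma_N}\langle p\Phi_n,\Phi_m\rangle^2=\frac12\sum_{0<|k|\le\deg p}\ \sum_{n\in E_k}\langle p\Phi_n,\Phi_{n+k}\rangle^2. \tag{4}$$
We fix $k\neq0$ and count $E_k$.

*Upper bound.* Fix a lattice path of $|k|$ unit steps from $0$ to $k$. For $n\in E_k$, its translate by $n$ stays in $\mathbb N^d$ and contains a cut edge. That edge and its position in the path determine $n$. Since $\Gamma_N$ is a down-set, each line parallel to an axis contains at most one cut edge. By (1), there are thus at most $(M+1)^{d-1}$ cut edges in each direction. Hence
$$\#E_k\le|k|\,(M+1)^{d-1}.$$

*Lower bound.* Let $R=\lfloor\sqrt M\rfloor$, with $M$ so large that $R>2|k|$. For each $j$ with $k_j\ne0$, choose $h=\pm k$ so that $h_j>0$. Consider the $|k_j|(M-2R)^{d-1}$ points $u$ with
$$M-h_j\le u_j<M,\qquad R\le u_i<M-R\quad(i\ne j).$$
By (1), $u\in\Gamma_N$ and $u+2h\notin\Gamma_N$. So one of the pairs $\{u,u+h\}$ and $\{u+h,u+2h\}$ is cut. This pair determines $j$, the only coordinate in which it takes a value $\ge M$. It then determines $u$, the only point of $u+\mathbb Zh$ whose $j$th coordinate lies in $[M-h_j,M)$. We have thus found $|k|(M-2R)^{d-1}$ distinct elements $n\in E_k$, all with $\min_in_i\ge R-2|k|$.

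By (3), these elements contribute $(|k|c_k^2+o(1))M^{d-1}$ to the inner sum in (4). By the upper bound, $E_k$ has only $o(M^{d-1})$ other elements. Since $M^{d-1}\sim s_N^2$, the lemma follows. ∎

## 3. The Gaussian limit for polynomials

Multiplying $\det[h_i(x_l)]^2$ by $e^{t\sum_lf(x_l)}$ replaces each $h_i$ by $e^{tf/2}h_i$. So the law $\mathbb P_H$, tilted by $e^{tS(f)}$ and normalized, is $\mathbb P_{e^{tf/2}H}$. The second derivative of a log-Laplace transform is the variance under the tilted law, so
$$\frac{d^2}{dt^2}\log\mathbb E_H\,e^{tS(f)}=V_{e^{tf/2}H}(f). \tag{5}$$
We show that tilting does not change the limiting variance. For $d\ge2$, only small tilts occur, and the next lemma suffices.

**Lemma 2.** *For bounded real $f$ and $t\in\mathbb R$,*
$$e^{-2|t|\|f\|_\infty}V_H(f)\le V_{e^{tf/2}H}(f)\le e^{2|t|\|f\|_\infty}V_H(f).$$

*Proof.* Let $w=e^{tf/2}$, and let $P_t$ be the orthogonal projection onto $wH$. Then $(1-P_t)wP=0$ and $w^{-1}P_t=Pw^{-1}P_t$. Since $f=wfw^{-1}$,
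$$(1-P_t)fP_t=(1-P_t)\,w\,\big[(1-P)fP\big]\,w^{-1}P_t.$$
Taking Hilbert–Schmidt norms and using (2) gives the upper bound. Exchanging $H$ and $wH$ gives the lower bound. ∎

For $d=1$ the tilts are not small, and we use the following lemma.

**Lemma 3.** *If $\mu$ is a Nevai-class measure on $I$ and $p$ is a real polynomial, then $e^{p}\mu$ is in the Nevai class.*

*Proof.* For $0\le t\le1$, let $\varphi_{n,t}$ be the orthonormal polynomials of $e^{tp}\mu$. They are smooth in $t$, by the Gram–Schmidt formulas. The functions $\psi_n=e^{tp/2}\varphi_{n,t}$ are orthonormal in $L^2(\mu)$. With a dot denoting $d/dt$, put
$$J_{mn}=\langle x\psi_n,\psi_m\rangle,\qquad B_{mn}=\langle\dot\psi_n,\psi_m\rangle.$$
The matrix $J$ is tridiagonal, and its entries are the recurrence coefficients $a_n(t),b_n(t)\in[-1,1]$ of $e^{tp}\mu$.

By orthonormality, $B$ is antisymmetric. Since $\dot\psi_n-\frac12p\psi_n$ lies in the span of $\psi_0,\dots,\psi_n$, we have $B_{mn}=\frac12p(J)_{mn}$ for $m>n$. Differentiating $J_{mn}$ gives the Toda equation
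$$\dot J=JB-BJ.$$

Let $r=\deg p+2$. For $n\ge r$, this equation expresses $\dot a_n$ and $\dot b_n$ as polynomials in $(a_{n+i},b_{n+i})_{|i|\le r}$, and the two polynomials do not depend on $n$ or $t$. Both vanish at $a\equiv\frac12$, $b\equiv0$. Indeed, the doubly infinite matrices $J$ and $B$ built from these constant values are convolution operators on $\mathbb Z$, so they commute.

Polynomials are Lipschitz on bounded sets. Hence $\varepsilon_n=|a_n-\frac12|+|b_n|$ satisfies
$$\varepsilon_n(t)\le\varepsilon_n(0)+C\int_0^t\max_{|i|\le r}\varepsilon_{n+i}(s)\,ds.$$
The $\varepsilon_n$ are uniformly bounded, and $\varepsilon_n(0)\to0$. By Fatou's lemma, $\varepsilon=\limsup_n\varepsilon_n$ satisfies $\varepsilon(t)\le C\int_0^t\varepsilon(s)\,ds$. Gronwall's inequality gives $\varepsilon(1)=0$. ∎

Now fix a real polynomial $p$ and let $\Lambda_N(t)=\log\mathbb E\,e^{tZ_N(p)}$, so that $\Lambda_N(0)=\Lambda_N'(0)=0$. By (5) and Lemma 2, $\Lambda_N''(t)$ lies between the two numbers
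$$e^{\pm2|t|\|p\|_\infty/s_N}\,V_N(p)/s_N^2.$$
By Lemma 1, $\Lambda_N''$ is therefore bounded on compact sets, uniformly in $N$. It also converges pointwise to $\sigma(p)^2$:

- If $d\ge2$, this follows from Lemma 1 because $s_N\to\infty$.
- If $d=1$, then $s_N=1$, and $\Lambda_N''(t)$ is the variance of $S(p)$ in the orthogonal polynomial ensemble of $e^{tp}\mu$. By Lemma 3, Lemma 1 applies to that measure.

Integrating twice, by dominated convergence, gives $\Lambda_N(t)\to\sigma(p)^2t^2/2$ for every real $t$. Convergence of moment generating functions implies convergence in law, so
$$Z_N(p)\xrightarrow{\rm law}\mathcal N\big(0,\sigma(p)^2\big). \tag{6}$$

## 4. Proof of Theorem A

By (2), a pointwise inequality between squared increments gives the same inequality between variances. We use this to dominate all small Lipschitz functions by a few fixed polynomials. Below, $\|\cdot\|_2$ is the $L^2$ norm of a random variable.

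**Lemma 4.** *For all $L,\epsilon>0$ there are $\eta>0$ and $N_0$ such that $\|Z_N(g)\|_2\le\epsilon$ whenever $N\ge N_0$, $\operatorname{Lip}(g)\le L$ and $\|g\|_\infty\le\eta$.*

*Proof.* For $m\ge1$ let $u_m=T_m/m$, so that $u_m'(\cos\theta)=\sqrt2\,\sin m\theta/\sin\theta$. Since $|\sin\theta|\le|\sin m\theta|+|\sin(m+1)\theta|$, we have $(u_m')^2+(u_{m+1}')^2\ge1$ on $I$. Difference quotients of polynomials are uniformly continuous on $I^2$. So there is $\delta=\delta(m)>0$ such that
$$(s-t)^2\le2\sum_{i=m}^{m+1}\big(u_i(s)-u_i(t)\big)^2\qquad\text{for }s,t\in I,\ |s-t|\le\delta.$$
Consequently, for all $x,y\in I^d$,
$$\big(g(x)-g(y)\big)^2\le2L^2\sum_{j=1}^d\sum_{i=m}^{m+1}\big(u_i(x_j)-u_i(y_j)\big)^2+\frac{4\eta^2}{\delta^2}\sum_{j=1}^d(x_j-y_j)^2.$$
Indeed, the first term suffices when $\|x-y\|\le\delta$, and the second suffices otherwise. By (2),
$$\|Z_N(g)\|_2^2\le2L^2\sum_{j,i}\frac{V_N(u_i(x_j))}{s_N^2}+\frac{4\eta^2}{\delta^2}\sum_j\frac{V_N(x_j)}{s_N^2}.$$
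The right side does not depend on $g$. We have $\sigma(u_i(x_j))^2=\frac1{2i}$ and $\sigma(x_j)^2=\frac14$. By Lemma 1, the right side thus tends to a limit at most $2dL^2/m+d\eta^2/\delta^2$. Choose $m$, and then $\eta$, to make this less than $\epsilon^2$. ∎

*Proof of Theorem A.* The limit $f$ is Lipschitz. Its tensor-product Bernstein polynomials $p_l$ converge to it uniformly. They have bounded Lipschitz constants, because their partial derivatives are averages of difference quotients of $f$. Choose $L$ so that all $f_N$ and all $p_l$ are $\frac L2$-Lipschitz.

Given $\epsilon>0$, take $\eta$ from Lemma 4, and let $p$ be one of the $p_l$ with $\|f-p\|_\infty<\eta$. Then
$$\|Z_N(f_N)-Z_N(p)\|_2\le\epsilon\qquad\text{for all large }N.$$
Likewise, $\sigma(p_l-p)=\lim_N\|Z_N(p_l-p)\|_2\le\epsilon$ for all large $l$. Fatou's lemma, applied to the series defining $\sigma$, gives $\sigma(f-p)\le\epsilon$. Since $\sigma$ satisfies the triangle inequality, $\sigma(f)$ is finite and $|\sigma(f)-\sigma(p)|\le\epsilon$.

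Lemma 1 and (6) now give, for every real $t$,
$$\limsup_N\big|\,\|Z_N(f_N)\|_2-\sigma(f)\big|\le2\epsilon,\qquad \limsup_N\big|\mathbb E\,e^{itZ_N(f_N)}-e^{-t^2\sigma(p)^2/2}\big|\le|t|\epsilon.$$
Letting $\epsilon\to0$ proves both assertions. ∎

## 5. Proof of Theorem B

By Rakhmanov's theorem, each $\mu_j$ is in the Nevai class. Put $\kappa_N(x)=K_N(x,x)/N>0$ and $f_N=f/\kappa_N$. Then $\mathbb E\,S(f_N)=N\int f\,d\mu$, so
$$\mathbb E\,\mathcal E_N=0,\qquad \sqrt{N^{1+1/d}}\;\mathcal E_N=Z_N(f_N).$$
It remains to check that the $f_N$ satisfy the hypotheses of Theorem A, with limit $f\omega/\omega_{\rm eq}$.

By (1), all but $o(N)$ indices $n\in\Gamma_N$ satisfy $\min_jn_j\ge\sqrt M$. So (3) gives, for every polynomial $p$,
$$\int p\,\kappa_N\,\omega\,dx=\frac1N\sum_{n\in\Gamma_N}\langle p\Phi_n,\Phi_n\rangle\to c_0=\int p\,\omega_{\rm eq}\,dx.$$
Thus the probability measures $\kappa_N\omega\,dx$ converge weakly to $\omega_{\rm eq}\,dx$.

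Let $Q=[-\rho,\rho]^d$, with $0<\rho<1$, contain the support of $f$. By (G), the $\kappa_N$ are uniformly Lipschitz on $Q$. They are then uniformly bounded there, since $\min_Q\kappa_N\le1/\mu(Q)$. By the weak convergence, their only possible uniform limit point on $Q$ is $\omega_{\rm eq}/\omega$. The Arzelà–Ascoli theorem therefore gives $\kappa_N\to\omega_{\rm eq}/\omega$ uniformly on $Q$.

This limit is bounded away from zero on $Q$. Hence the $f_N$ are uniformly Lipschitz on $Q$ and converge uniformly there to $f\omega/\omega_{\rm eq}$. They vanish outside $Q$ and on its boundary, so the same holds on $I^d$. Theorem A completes the proof. ∎

**The other limit theorems of [1].** These follow directly from Theorem B.

*Importance sampling.* Let $q$ be a weight as in Theorem B, and let $\omega$ be any $C^1$ density on $(-1,1)^d$. Apply Theorem B to the weight $q$ and the integrand $f\omega/q$. The resulting estimator $\mathcal I_N(f)$ of $\bar f=\int f\omega\,dx$ is unbiased and satisfies both limit statements, with variance $\sigma(f\omega/\omega_{\rm eq})^2$.

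*Self-normalization.* If $\omega$ is moreover a probability density with compact support in $(-1,1)^d$, then $\mathcal I_N(1)\to1$ in probability, and
$$\mathcal I_N(f)/\mathcal I_N(1)-\bar f=\mathcal I_N(f-\bar f)/\mathcal I_N(1).$$
Slutsky's lemma gives the central limit theorem, with variance $\sigma((f-\bar f)\omega/\omega_{\rm eq})^2$.

*The Legendre ensemble.* Theorem 1 of [1] is the case $\omega=1$, $N=M^d$. Here (G) can be checked without Proposition C. In one variable, the reproducing property gives
$$\frac d{dx}K_M(x,x)=\int_{-1}^1\partial_t\big[K_M(x,t)^2\big]\,dt=K_M(x,1)^2-K_M(x,-1)^2.$$
We have $\varphi_n(\pm1)^2=n+\frac12$, and the $\varphi_n$ are uniformly bounded on $[-\rho,\rho]$ [15, Theorem 7.3.3]. By the Christoffel–Darboux formula (8) below, $K_M(x,\pm1)=O(\sqrt M)$ there. So $K_M(x,x)$ and its derivative are $O(M)$, and the product rule gives (G) along $N=M^d$.

## 6. Complement: condition (G) always holds

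We prove Proposition C. The integrations by parts are in the spirit of the ladder-operator formulas for orthogonal polynomials [4].

**Reduction to one variable.** It suffices to prove, for $d=1$ and $D_n(x)=K_n(x,x)$, that
$$|D_n'|\le C\,D_n\quad\text{on each compact subset of }(-1,1), \tag{7}$$
with $C$ independent of $n$. Indeed, split the down-set $\Gamma_N$ into lines in direction $j$. This writes $K_N(x,x)$ as a sum of terms $D_m^{(j)}(x_j)$, each multiplied by a nonnegative function of the other variables. So (7) gives $|\partial_j\kappa_N|\le C\kappa_N$ on $Q=[-\rho,\rho]^d$. Thus $\log\kappa_N$ is uniformly Lipschitz on $Q$. Since $\min_Q\kappa_N\le1/\mu(Q)$, the $\kappa_N$ are uniformly bounded on $Q$, and hence so are their gradients.

**Two quadratic forms.** Let $d=1$, and let $i,j$ range over $\{n-1,n\}$. The Christoffel–Darboux formula [15, §3.2] reads
$$(t-x)K_n(x,t)=\sum_i\xi_i\varphi_i(t),\qquad \xi_n=a_{n-1}\varphi_{n-1}(x),\quad \xi_{n-1}=-a_{n-1}\varphi_n(x). \tag{8}$$
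Both $\partial_tK_n(x,t)$ and $(t-x)\partial_tK_n(x,t)$ have degree less than $n$ in $t$. The reproducing property therefore gives
$$D_n'(x)=\int\partial_t\big[K_n(x,t)^2\big]\,\mu(dt),\qquad D_n(x)=\int\partial_t\big[(t-x)K_n(x,t)^2\big]\,\mu(dt). \tag{9}$$

Fix $0<\rho<1$ and a function $\chi\in C_c^1(-1,1)$ equal to $1$ near $[-\rho,\rho]$. Since $|(\chi\omega)'|\le C\omega$, integration by parts gives
$$\Big|\int h'\chi\,d\mu\Big|\le C\int|h|\,d\mu\qquad\text{for }h\in C^1(I). \tag{10}$$
Define a symmetric $2\times2$ matrix $A(z)$, depending on $n$ and holomorphic near the disc $|z|\le\rho$, by
$$A_{ij}(z)=\int\partial_t\Big[\frac{\varphi_i(t)\varphi_j(t)}{t-z}\Big]\,\big(1-\chi(t)\big)\,\mu(dt).$$
Insert $1=\chi+(1-\chi)$ in (9). Using (8), (10) and $\int K_n(x,t)^2\,\mu(dt)=D_n(x)$, we obtain for $x\in[-\rho,\rho]$
$$|D_n'(x)|\le|\xi^{\mathsf T}A'(x)\xi|+CD_n(x),\qquad \xi^{\mathsf T}A(x)\xi\le CD_n(x). \tag{11}$$

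We claim that
$$\frac1nA(z)\to\frac2{1-z^2}\begin{pmatrix}1&z\\z&1\end{pmatrix}\qquad\text{locally uniformly in }|z|<\rho. \tag{12}$$
At a real point $x$, the smaller eigenvalue of the limit is $2/(1+|x|)>1$. So on compact subsets of $(-\rho,\rho)$, for large $n$, (12) and Cauchy's estimate give
$$|\xi^{\mathsf T}A'(x)\xi|\le Cn\|\xi\|^2\le C\,\xi^{\mathsf T}A(x)\xi.$$
Together with (11), this proves (7) for large $n$. The finitely many remaining $n$ are covered because $D_n>0$.

**Proof of (12).** Let $|z|\le\rho$ and $y=|\operatorname{Im}z|>0$. By (10),
$$A_{ij}(z)=\int\frac{(\varphi_i'\varphi_j+\varphi_i\varphi_j')(t)}{t-z}\,\mu(dt)+O(y^{-2}).$$
Put
$$q_j=\int\frac{\varphi_j(t)}{t-z}\,\mu(dt),\qquad G_{ij}=\int\frac{\varphi_i(t)\varphi_j(t)}{t-z}\,\mu(dt).$$
Integrate $(h(t)-h(z))/(t-z)$ against $\varphi_j\,d\mu$, first for $h=\varphi_i'$ and then for $h=\varphi_i$. Orthogonality gives
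$$\int\frac{\varphi_i'(t)\varphi_j(t)}{t-z}\,\mu(dt)=\varphi_i'(z)\,q_j,\qquad \varphi_i(z)\,q_j=G_{ij}-\frac{\mathbf 1_{i>j}}{a_{n-1}}.$$
Hence
$$A_{ij}(z)=\frac{\varphi_i'(z)}{\varphi_i(z)}\Big(G_{ij}-\frac{\mathbf 1_{i>j}}{a_{n-1}}\Big)+\frac{\varphi_j'(z)}{\varphi_j(z)}\Big(G_{ij}-\frac{\mathbf 1_{j>i}}{a_{n-1}}\Big)+O(y^{-2}). \tag{13}$$

Let $g(z)=\int\omega_{\rm eq}(t)(z-t)^{-1}dt$, so that $g(z)^2=1/(z^2-1)$. By (3) and uniform polynomial approximation of $(t-z)^{-1}$ on $I$,
$$G_{ii}\to-g(z),\qquad G_{n,n-1}\to1-zg(z).$$
The zeros of $\varphi_n$ lie in $I$ and are the eigenvalues of the $n\times n$ corner $J_n$ of the tridiagonal matrix $J$ of recurrence coefficients. For a polynomial $p$, all but boundedly many diagonal entries of $p(J_n)$ agree with those of $p(J)$. So (3) gives $\frac1n\operatorname{tr}p(J_n)\to\int p\,\omega_{\rm eq}\,dt$, and therefore $\varphi_i'(z)/(n\varphi_i(z))\to g(z)$. Substituting these limits and $a_{n-1}\to\frac12$ in (13) proves (12) pointwise for nonreal $z$.

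Finally, $|\varphi_i'(z)/\varphi_i(z)|\le n/y$ and $|G_{ij}|\le1/y$, so (13) gives $|A_{ij}(z)|\le Cn/y^2$. On the circle $|z|=\rho$ we have $|\rho^2-z^2|=2\rho y$. By the maximum principle,
$$|(\rho^2-z^2)^2A_{ij}(z)|\le Cn\qquad\text{for }|z|\le\rho.$$
Thus $A/n$ is locally bounded in the open disc, uniformly in $n$, and Vitali's theorem gives (12). ∎
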